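\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}

\title{Long gaps between totients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M(x)$ be the largest gap between consecutive values of Euler's function up to $x$. By a theorem of Maier and Pomerance, the mean gap is
$$\log x\cdot\exp\big(-(C+o(1))(\log_3x)^2\big),$$
where $C=0.8178\ldots$ and $\log_j$ is the $j$-fold logarithm. No better lower bound for $M(x)$ seems to have been known. We prove that
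$$M(x)\ge\log x\cdot\exp\big(-(C+o(1))(\log_4x)^2\big).$$
In particular, the ratio of the largest gap to the mean gap tends to infinity, which is the analogue for totients of Westzynthius's theorem on primes.
\end{abstract}
\maketitle

\section{Introduction}

In 1935, Erd\H os \cite{Er} showed that the values of Euler's function are almost as sparse as the primes. Let $\mc V=\{v_1<v_2<\cdots\}$ be the set of these values, the \emph{totients}, and let $V(x)$ be the number of them up to $x$. Erd\H os proved that $V(x)=x(\log x)^{-1+o(1)}$, and this was later made more precise.

\begin{thm}[Maier and Pomerance, \cite{MP}]\label{thm:MP}
With an explicit constant $C=0.8178\ldots$, we have
$$V(x)=\frac{x}{\log x}\exp\big((C+o(1))(\log_3x)^2\big).$$
\end{thm}

Ford \cite{Fo} found the order of magnitude of $V(x)$, and an asymptotic formula is given in the recent preprint \cite{OA3}. In the introduction to \cite{Fo}, Ford asks for the behavior of the largest gap
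$$M(x)=\max_{v_i\le x}\,(v_i-v_{i-1}).$$
The upper bound $M(x)\ll x^{1/2}(\log x)^{O(1)}$ is proved in \cite{TV}, and Ford and Konyagin \cite{FK} have studied small gaps. The only lower bound we know of is $M(x)\gg x/V(x)$, which comes from the pigeonhole principle (see for instance Leonetti \cite{Le}). Thus it was open whether the largest gap is of a greater order than the mean gap.

For the primes, Westzynthius \cite{We} answered this question in 1931. His bound was improved many times, notably by Erd\H os, by Rankin, and by Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT}. The current record is the following.

\begin{thm}[OpenAI, \cite{OA1}]
For large $x$, there are consecutive primes below $x$ whose difference is $\gg\log x\,(\log_2x)^2\log_4x/(\log_3x)^2$.
\end{thm}

The new tool in \cite{OA1} is a sieve weight which makes many prescribed shifts of an integer composite at once. A related weight appears in \cite{OA2}, and Radomskii \cite{Ra} has adapted the method to gaps between numbers of the form $p+2^j$.

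The constructions of very long prime gaps all begin by covering most of an interval with residue classes. There is no such covering for totients. Dence and Pomerance \cite{DP} showed that any residue class containing a multiple of $4$ contains infinitely many totients, so no congruence condition on $n$ can exclude even $n+1,\dots,n+4$ from $\mc V$. Nevertheless, the analogue of Westzynthius's theorem is true. We state this consequence of our work first.

\begin{corollary}\label{cor}
As $x\to\infty$, we have $M(x)\ge\log x/(\log_2x)^{o(1)}$ and
$$\frac{M(x)}{x/V(x)}\ge\exp\big((C+o(1))(\log_3x)^2\big).$$
\end{corollary}

This follows from Theorem \ref{thm:MP} and our main result, which replaces $\log_3$ by $\log_4$ in the pigeonhole bound.

\begin{thm}\label{thm:main}
For all large $X$ there is an integer
$$H\ge\log X\cdot\exp\big(-(C+o(1))(\log_4X)^2\big)$$
such that, for at least $X^{1-o(1)}$ integers $n\in(X/2,X-H]$, none of $n+1,\dots,n+H$ is a totient. Consequently
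$$M(x)\ge\log x\cdot\exp\big(-(C+o(1))(\log_4x)^2\big).$$
\end{thm}

As in Maier's matrix method \cite{Ma}, we take short intervals as the rows of a matrix and count along the columns. The rows are selected by a weight rather than by a congruence, and the weight has two tasks. First, it prevents every $n+h$ from having very many small prime factors. By an idea of Erd\H os \cite{Er}, this removes most totients whose preimage has three or more large prime factors. Most of the others have the form $n+h=a(p-1)$, with $p$ prime and $a$ in a thin set. The second task is to make $(n+h)/a+1$ composite for the divisors $a$ of $n+h$ in this set.

\begin{remark}
For the second task we spread the sifting over many scales of primes. This idea is taken from \cite{OA1,OA2}, and has its roots in the Maynard--Tao sieve \cite{May}. In those works the shifts to be sifted are fixed in advance, whereas ours depend on the factorizations of $n+1,\dots,n+H$. We therefore choose the residues of $n$ by an adaptive random process, and then convert its law into a weight on $(X/2,X]$.
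\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not determine the order of $M(x)$, and we have not proved that $M(x)\gg\log x$. Our weight does nothing to remove the totients $v(q-1)(p-1)$ in which $v$ is a small totient and both $p$ and $q$ exceed a fixed power of $X$. The sum over $v$ is the source of the factor $\exp(C(\log_4X)^2)$.
\end{remark}

The paper is arranged as follows. In \S2 we state the properties of the weight and deduce Theorem \ref{thm:main} from them. In \S3 we show how to turn a probability measure on residues into a weight on integers, provided that a certain energy is small. In \S4 we construct the measure, bound its energy, and prove the properties stated in \S2.

\section{Setup}

\subsection{Notation}
The letters $p,q,\ell$ denote primes, and $\omega(m)$ is the number of distinct prime factors of $m$. Implied constants are absolute, and $o(1)$ tends to zero as $X\to\infty$, uniformly in all other variables. Put $L=\log X$, $L_j=\log_jX$, and
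\begin{gather*}
y=\exp(L_2^{1001}),\quad Y=y^{2L_2},\quad z=\exp(L/L_2^8),\quad D=L/L_2^6,\quad R=\exp(L/L_3),\\
\Lambda=L_2^{1000},\quad k=\lfloor2.8\log\Lambda\rfloor,\quad\delta=1/200,\quad\xi=\exp(-L_2^{5/4}).
\end{gather*}
Let $\omega_1(m)$ and $\omega_2(m)$ count the prime factors of $m$ in $(L^4,y]$ and in $(L^4,z]$ respectively. By Mertens' theorem, $\sum_{L^4<p\le y}1/p=\log\Lambda+O(1)$. For $2\le t\le z$ and $a\ge1$ we write
$$\iota(t)=2+\log\frac{\log z}{\log t},\qquad t_a=\max(Y,a^3).$$
The function $\iota$ is decreasing, and $2\le\iota(t)\ll L_2$.

\begin{defn}
An integer is \emph{regular} if its $z$-smooth part is at most $e^D$, and it is divisible by no prime power $p^j>L^4$ with $j\ge2$.
\end{defn}

Divisors of regular integers are regular. If $m_1m_2$ is regular, then $\omega_i(m_1m_2)=\omega_i(m_1)+\omega_i(m_2)$ for $i=1,2$.

\subsection{The set of cofactors}
Let $\mc V_y$ be the set of $y$-smooth totients, including $1$. Let $\mc A$ be the set of regular integers of the form $v(q-1)$, with $v\in\mc V_y$ and $q\ge2$ prime. We define
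$$S=\sum_{v\in\mc V_y}\frac1{\varphi(v)},\qquad H=\Big\lfloor\frac{L}{SL_3^3}\Big\rfloor,\qquad\mc I=\Z\cap(X/2,X-H].$$
We shall use a special case of a theorem of Nair and Tenenbaum \cite{NT}; see also \cite{Po}.

\begin{lemma}\label{lem:NT}
If $f$ is multiplicative and $0\le f(p^j)\le2$ for all prime powers, then for $t\ge2$,
$$\sum_{q\le t}f(q-1)\ll\frac t{\log t}\exp\Big(\sum_{p\le t}\frac{f(p)-1}p\Big).$$
\end{lemma}

\begin{lemma}\label{lem:cof}
We have $1\le S\le\exp((C+o(1))L_4^2)$, and
\begin{equation}\label{eq:cof}
\sum_{\substack{a\in\mc A\\a^3\le z}}\frac1{\varphi(a)\iota(t_a)}+\sum_{\substack{a\in\mc A\\z^{1/3}<a\le X}}\frac1{\varphi(a)}\ll SL_3.
\end{equation}
\end{lemma}

\begin{proof}
Rankin's trick with exponent $1/\log y$ gives
\begin{equation}\label{eq:tail}
\sum_{v\in\mc V_y,\ v>\sqrt Y}\frac1{\varphi(v)}\ll\frac{\log y}L.
\end{equation}
For $v\le\sqrt Y$ we have $v/\varphi(v)\ll\log_2Y\ll L_3$. Since $\log_3Y=L_4+O(1)$, the bound for $S$ follows from Theorem \ref{thm:MP} by partial summation.

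Lemma \ref{lem:NT} with $f(m)=m/\varphi(m)$ shows that
$$\sum_{t\le q\le t'}\frac1{\varphi(q-1)}\ll1+\log\frac{\log t'}{\log t}\qquad(2\le t\le t').$$
As $\varphi(v(q-1))\ge\varphi(v)\varphi(q-1)$, the terms $a\le Y$ contribute $O(SL_3)$ to \eqref{eq:cof}. If $Y\le t\le X$ and $t<v(q-1)\le t^e$, then $v>\sqrt Y$ or $q>\sqrt t$. Using \eqref{eq:tail} in the first case, we find that
$$\sum_{a\in\mc A,\ t<a\le t^e}\frac1{\varphi(a)}\ll S.$$
The range $(z^{1/3},X]$ is covered by $O(L_3)$ such intervals. The range $(Y,z^{1/3}]$ is covered by $O(L_2)$ of them, and $\iota(t_a)\gg i$ on the $i$th from the top. This proves \eqref{eq:cof}.
\end{proof}

\subsection{Main estimates}
Write
$$\mc N(a,h)=\{n\in\mc I:n+h=a(p-1)\text{ for a prime }p>X^\delta\}$$
and $\Delta(a)=\xi\,12^{\omega(a)}X/a$. The terms $\Delta(a)$ will be harmless, because
\begin{equation}\label{eq:Delta}
\sum_{a\le X}\Delta(a)\ll\xi XL^{12}\ll XL^{-2}.
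\end{equation}

\begin{proposition}\label{prop:main}
There is a function $\rho:\mc I\to[0,X^{o(1)}]$ with $\sum_n\rho(n)=(\frac12+o(1))X$, such that the following hold for $1\le h\le H$.
\begin{enumerate}
\item[(i)] For every $d\ge1$, $\ \sum_{d\mid n+h}\rho(n)\ll12^{\omega(d)}X/d+X^{o(1)}$.
\item[(ii)] For regular $a\le\sqrt X$, $\ \sum_{a\mid n+h}\rho(n)\ll X/a+\Delta(a)$.
\item[(iii)] We have $\sum_{\omega_1(n+h)\ge k+3}\rho(n)\ll XL^{-2}$.
\item[(iv)] For regular $a$ and $0<\beta\le1$,
$$\sum_{n\in\mc N(a,h)}\rho(n)\beta^{\omega_1(n+h)}\ll\frac{\beta^{\omega_1(a)}\Lambda^{\beta-1}X}{\varphi(a)L}+\Delta(a).$$
\item[(v)] For $a\in\mc A$ with $a^3\le z$,
$$\sum_{n\in\mc N(a,h)}\rho(n)\ll\frac X{\varphi(a)L\,\iota(t_a)^2}+\Delta(a).$$
\end{enumerate}
\end{proposition}

All the sums here are over $n\in\mc I$. Parts (i), (ii) and (iv) also hold for a constant weight. The gains are in (iii) and (v).

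\subsection{Proof of main theorem}
Consider the matrix with entries $n+h$, where $n\in\mc I$ and $1\le h\le H$, and give row $n$ the weight $\rho(n)$. We claim that each column satisfies
\begin{equation}\label{eq:column}
\sum_{n\in\mc I,\ n+h\in\mc V}\rho(n)\ll\frac{XSL_3}L.
\end{equation}
Granting this and summing over $h$, we see that the rows containing a totient have total weight $O(X/L_3^2)$. The other rows have weight $(\frac12+o(1))X$, so there are at least $X^{1-o(1)}$ of them. By Lemma \ref{lem:cof}, $H$ has the required size. Every power of $2$ is a totient, so $M(2X)>H$, and Theorem \ref{thm:main} follows.

To prove \eqref{eq:column}, fix $h$ and write $m=n+h$. We first discard the $n$ of the following five kinds. Each kind has weight $O(XL^{-2})$, by (i) for the first four and by (iii) for the last.
\begin{itemize}
\item Some $p^j>L^4$ with $j\ge2$ divides $m$. There are $O(\sqrt X)$ such prime powers up to $X$, and their reciprocal sum is $O(L^{-2})$.
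\item The $z$-smooth part of $m$ exceeds $e^D$. Then $m$ has a $z$-smooth divisor $d\in(e^D,ze^D]$. There are $X^{o(1)}$ such $d$, and Rankin's trick gives $\sum_d12^{\omega(d)}/d\le e^{-D/\log z}L^{O(1)}=e^{-L_2^2}L^{O(1)}$.
\item We have $q(q-1)\mid m$ for some $q>y$. Since $12^{\omega(d)}\ll d^{1/4}$, the weight is $\ll Xy^{-1/2}+X^{1/2+o(1)}$.
\item We have $\omega_2(m)\ge r:=\lceil40L_2\rceil$. Summing over products of $r$ distinct primes in $(L^4,z]$, the weight is $\ll X(12L_2)^r/r!+X^{o(1)}\ll XL^{-8}$.
\item We have $\omega_1(m)\ge k+3$.
\end{itemize}
Now let $m=\varphi(N)$ be a remaining totient. Then $m$ is regular, and no prime $q>y$ divides $N$ twice.

Suppose that $N$ has $60$ distinct prime factors $q_i\in(z,X^\delta]$. Then $a=\prod(q_i-1)$ is a regular divisor of $m$, with $a\le\sqrt X$ and $\sum\omega_2(q_i-1)\le40L_2$. By (ii), \eqref{eq:Delta} and Lemma \ref{lem:NT}, these $n$ have weight
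$$\ll X2^{40L_2}\Big(\sum_{z<q\le X}\frac{2^{-\omega_2(q-1)}}{q-1}\Big)^{60}+\frac X{L^2}\ll XL^{40\log2-30+o(1)}+\frac X{L^2}\ll\frac X{L^2}.$$
We discard them too. The largest prime factor $p$ of $N$ now exceeds $X^\delta$, since otherwise $m\le e^DX^{59\delta}<X/2$. Therefore $n\in\mc N(a,h)$ for a regular integer
$$a=v(q_1-1)\cdots(q_j-1),\qquad v\in\mc V_y,\quad y<q_1<\dots<q_j\le X.$$

If $j\le1$, then $a\in\mc A$. We use (v) when $a^3\le z$, and (iv) with $\beta=1$ otherwise. By \eqref{eq:cof} and \eqref{eq:Delta}, the total weight is $O(XSL_3/L)$.

If $j\ge2$, we take $\beta=14/15$ in (iv) and use $1\le\beta^{\omega_1(m)-k-2}$. Lemma \ref{lem:NT} gives
$$\Sigma:=\sum_{y<q\le X}\frac{\beta^{\omega_1(q-1)}}{\varphi(q-1)}\ll L_2\Lambda^{-1/15}=o(1).$$
Apart from the error \eqref{eq:Delta}, the total weight is therefore
$$\ll\frac{XS}L\beta^{-k}\Lambda^{-1/15}\sum_{j\ge2}\Sigma^j\ll\frac{XS}LL_2^2\,\Lambda^{2.8\log(15/14)-1/5}\ll\frac{XS}L,$$
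because $2.8\log(15/14)-1/5<-0.006$. This proves \eqref{eq:column}. \qed

\section{The truncation machinery}

Let $Q_p$ be the largest power of $p$ not exceeding $\max(p,L^4)$, and put
$$P=\prod_{p\le z}Q_p,\qquad\Omega=\Z/P\Z=\prod_{p\le z}\Z/Q_p\Z.$$
The $z$-smooth part of a regular integer divides $P$. We write $n_p$ for the coordinates of $n\in\Omega$, and identify functions on $\Omega$ with periodic functions on $\Z$. The symbols $\PP$ and $\E$ refer to the uniform measure, or to the mean of a periodic function, and $\E_p$ is the average over $n_p$ alone.

In this section $\mu$ is a probability measure on $\Omega$ with density $\Psi^2$, where $\Psi\ge0$, and we assume that
\begin{equation}\label{eq:crude}
\mu(n\equiv c\bmod d)\le2^{\omega(d)}/d\qquad\text{for all $c$ and all $d\mid P$}.
\end{equation}
Since $P$ is far larger than $X$, we need to replace $\Psi$ by a combination of functions with short periods.

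\begin{defn}
The \emph{energy} of $\mu$ is
$$\mc E=\sum_{\sqrt L<p\le z}\log Q_p\cdot\E|\Psi-\E_p\Psi|^2.$$
\end{defn}

Note that $\log Q_p\le8\log p$ in this range, while $W=\prod_{p\le\sqrt L}Q_p$ is $X^{o(1)}$. Let $u$ run over the products of distinct $Q_p$ with $\sqrt L<p\le z$. We use the Efron--Stein decomposition \cite{ES}
$$\Psi=\sum_u\Psi_u,\qquad\Psi_u=\prod_{p\mid u}(1-\E_p)\prod_{\sqrt L<p\le z,\ p\nmid u}\E_p\ \Psi.$$
The $\Psi_u$ are orthogonal, $\Psi_u$ has period $Wu$, and $\mc E=\sum_u\log u\cdot\E\Psi_u^2$.

Fix a function $\chi:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, such that $\chi(s)=\int\widehat\chi(t)e^{ist}\,dt$ with $\widehat\chi(t)\ll e^{-\sqrt{|t|}}$. A bump function of Gevrey class $3/2$ will do. Set
$$\Phi=\sum_u\chi\Big(\frac{\log u}{\log R}\Big)\Psi_u.$$
By orthogonality and Markov's inequality,
\begin{equation}\label{eq:mass}
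1-2\mc E/\log R\le\E\Phi^2\le1.
\end{equation}

Call a function on $\Z$ \emph{simple} if it is a sum of $X^{o(1)}$ periodic functions whose periods and supremum norms are at most $X^{o(1)}$. A product of two simple functions is simple. So is $\Phi$, because $|\Psi_u|\le\sqrt{Wu}$. If $G$ is simple, then splitting into periods shows that for every modulus $d$,
\begin{equation}\label{eq:simple}
\sum_{n\in\mc I,\ n\equiv c\,(d)}G(n)=|\mc I|\cdot\E\big(G\one_{n\equiv c\,(d)}\big)+O(X^{o(1)}).
\end{equation}

\subsection{A comparison theorem}
We must show that events which are rare for $\mu$ remain rare for $\Phi^2$. Closeness of $\Phi$ to $\Psi$ in mean square is too weak for this, so we use the product structure of the events.

\begin{defn}
Let $d\mid P$. A \emph{sieve function of modulus $d$} is a product $F=\prod_{p\le z}f_p(n_p)$, where $f_p$ is the indicator of a residue class modulo $p^j$ if $p^j\|d$ with $j\ge1$, and $0\le f_p\le1$ if $p\nmid d$. Put $b_p=f_p$ in the first case and $b_p=1-f_p$ in the second. For nonnegative numbers $\theta=(\theta_p)$, define
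$$F[\theta]=\prod_{p\le z}\big(f_p+\theta_p(b_p+3\E b_p)\big).$$
\end{defn}

\begin{thm}\label{thm:compare}
Let $\eta_p=\log p/D$. For every sieve function $F$ of modulus $d$,
\begin{align}
\E\Phi^2F&\ll12^{\omega(d)}/d,\label{eq:c1}\\
\E\Phi^2F&\ll\E_\mu F+L_2^{-2}\,\E_\mu F[\eta]+\xi\,12^{\omega(d)}/d.\label{eq:c2}
\end{align}
\end{thm}

\begin{proof}
Put $\zeta_p=Q_p^{it/\log R}$ for $p>\sqrt L$, and $\zeta_p=1$ otherwise. The operator $U_{t,p}=\E_p+\zeta_p(1-\E_p)$ is unitary, and $U_t=\bigotimes_pU_{t,p}$ multiplies $\Psi_u$ by $u^{it/\log R}$. Hence $\Phi=\int\widehat\chi(t)U_t\Psi\,dt$, and by Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\E\Phi^2F\ll\int e^{-\sqrt{|t|}}\,\E\big(|U_t\Psi|^2F\big)\,dt.
\end{equation}

Suppose that $|1-\zeta_p|\le\theta_p\le2$, and write $U=U_{t,p}$. For a function $g$ of $n_p$ we have $Ug=\zeta_pg+(1-\zeta_p)\E g$, so pointwise
$$\big||Ug|^2-|g|^2\big|\le2\theta_p|g||\E g|+\theta_p^2|\E g|^2\le\theta_p\big(|g|^2+3\E|g|^2\big).$$
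The function $|Ug|^2-|g|^2$ has mean zero, and $f_p$ differs from $b_p$ or $-b_p$ by a constant. It follows that
$$\E f_p|Ug|^2\le\E\big(f_p+\theta_p(b_p+3\E b_p)\big)|g|^2.$$
In other words, $0\le U^*f_pU\le f_p+\theta_p(b_p+3\E b_p)$ as Hermitian operators. Inequalities between positive semidefinite operators are preserved by tensor products, so
\begin{equation}\label{eq:tensor}
\E\big(|U_t\Psi|^2F\big)\le\E_\mu F[\theta].
\end{equation}

Apply this with every $\theta_p=2$ to the larger sieve function $\prod_{p\mid d}f_p$. Expanding the product and using \eqref{eq:crude}, we get for all $t$
\begin{equation}\label{eq:allt}
\E\big(|U_t\Psi|^2F\big)\le\E_\mu\prod_{p\mid d}(3f_p+6\E f_p)\le12^{\omega(d)}/d.
\end{equation}
This proves \eqref{eq:c1}. It also shows that $|t|>L_2^3$ contributes $O(\xi12^{\omega(d)}/d)$ to \eqref{eq:CS}. For $|t|\le L_2^3$ we have
$$|1-\zeta_p|\le8L_2^3\frac{\log p}{\log R}\le L_2^{-2}\eta_p.$$
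Since $F[\theta]$ is a polynomial in $\theta$ with nonnegative coefficients and constant term $F$, we have $F[L_2^{-2}\eta]\le F+L_2^{-2}F[\eta]$. Now \eqref{eq:c2} follows from \eqref{eq:tensor}.
\end{proof}

\section{Adaptive sifting of the cofactors}

We now define $\mu$. The coordinates $n_p$ with $p\le Y$ are chosen uniformly, conditioned on the nonempty event
$$\mc G=\{\omega_1(n+h)\le k\text{ for all }1\le h\le H\}.$$
The other coordinates are chosen in increasing order of $p$. For $a\in\mc A$, $1\le h\le H$ and $t_a\le t\le z$, let $B(a,h;t)\subset\Omega$ be the event
$$a\mid n+h,\qquad\ell\nmid n+h+a\ \text{ for all primes $\ell<t$ with $\ell\nmid a$}.$$
It depends only on the coordinates $n_\ell$ with $\ell<t$. For $Y<p\le z$, put
$$\mc L_p=\{h+a:\ a\in\mc A,\ t_a<p,\ 1\le h\le H,\ n\in B(a,h;p)\}\subset[1,\sqrt p].$$
These are the shifts still waiting to be sifted when we reach $p$. Given the earlier coordinates, we choose $n_p\in\Z/p\Z$ with density
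$$K_p=1+\alpha_p\sum_{s\in\mc L_p}\Big(\one_{p\mid n+s}-\frac1p\Big),\qquad\alpha_p=\frac2{\iota(p)}\le1.$$
Thus $\Psi^2=\PP(\mc G)^{-1}\one_{\mc G}\prod_{Y<p\le z}K_p$. We always have $1-p^{-1/2}\le K_p\le2$. Moreover $K_p\ge1+\alpha_p-p^{-1/2}$ on the classes $-s$ with $s\in\mc L_p$, and $K_p\le1$ on the other classes.

Let $L^4<p\le y$. Changing $n_p$ to a class outside $\{-1,\dots,-H\}$ preserves $\mc G$. So, given the other coordinates up to $Y$, the coordinate $n_p$ is uniform on at least $p-H\ge p/2$ classes. Together with $K_p\le2$, this proves \eqref{eq:crude}.

\subsection{Expectations of products}
Since $2.8\log2.8-1.8>1.08$, we have
\begin{equation}\label{eq:chernoff}
\PP(\omega_1(n+h)\ge k)\le2.8^{-k}\prod_{L^4<p\le y}\Big(1+\frac{1.8}p\Big)\ll\Lambda^{-1.08}.
\end{equation}

\begin{lemma}\label{lem:dom}
Let $1\le h\le H$ and $1\le a\le X$. For $p\le z$, let $f_p\ge0$ be a function of $n_p$ which equals a constant $c_p$ whenever $p\nmid(n+h)(n+h+a)$.
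\begin{enumerate}
\item[(a)] Let $\kappa_p=1+p^{-1/2}$ if $p>L^4$ and $p\mid(n+h)(n+h+a)$, and $\kappa_p=1$ otherwise. Then
$$\E_\mu\prod_{p\le Y}f_p\le2\prod_{p\le Y}\E(\kappa_pf_p).$$
\item[(b)] Suppose also that $f_p\ge c_p$ for $p\mid a$ and $f_p\le c_p$ for $p\nmid a$, with at most one exceptional prime. Then $\E_\mu\prod_{p\le z}f_p\ll\prod_{p\le z}\E f_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the primes in $(L^4,y]$ are affected by $\mc G$, so we consider these alone and work with the uniform measure. Let $A$ be the set of those dividing $(n+h)(n+h+a)$, and let $\mc H=\{1,\dots,H\}\setminus\{h,h+a\}$. Let $w(A)$ be the probability, given $A$, that every $n+h'$ with $h'\in\mc H$ has at most $k$ prime factors in $(L^4,y]\setminus A$. Then
$$w(\emptyset)\le w(A)\le w(\emptyset)\prod_{p\in A}\Big(1-\frac H{p-2}\Big)^{-1}\le w(\emptyset)\prod_{p\in A}(1+p^{-1/2}).$$
The first inequality holds because fewer primes are counted in $w(A)$. For the second, bound $w(\emptyset)$ from below by requiring that no $p\in A$ divide any $n+h'$. The product of the $f_p$ is determined by $A$ and $(n_p)_{p\in A}$, so
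$$\E\Big(\one_{\mc G}\prod f_p\Big)\le\E\Big(w(A)\prod f_p\Big)\le w(\emptyset)\prod\E(\kappa_pf_p).$$

It remains to see that $\PP(\mc G)\ge w(\emptyset)/2$. At most $L^2$ primes in $(L^4,y]$ divide one of the nonzero integers $h+a-h'$ with $h'\in\mc H$. By this and \eqref{eq:chernoff}, with probability $1-o(1)$ the set $A$ contains none of these primes, and $\omega_1(n+h)$ and $\omega_1(n+h+a)$ are at most $k$. This event is determined by $A$ and $(n_p)_{p\in A}$. On it, no prime of $A$ divides any $n+h'$ with $h'\in\mc H$, so $\mc G$ has conditional probability $w(A)\ge w(\emptyset)$.

(b) The exceptional prime will cost at most a factor $2$, since $\kappa_p,K_p\le2$. For the other primes $p>Y$, we bound the expectation given the earlier coordinates. If $p\nmid a$, this is at most
$$c_p-(1-p^{-1/2})\E(c_p-f_p)\le(1+O(p^{-3/2}))\E f_p.$$
If $p\mid a$, then $f_p=c_p+c_p'\one_{p\mid n+h}$ with $c_p'\ge0$. Let $\epsilon_p$ be the indicator of the event that $h\in\mc L_p$ and $p\mid n+h$. The conditional probability that $p\mid n+h$ is at most $1/p$ if $h\notin\mc L_p$, and at most $2/p$ otherwise. In both cases the conditional expectation of $2^{-\epsilon_p}f_p$ is at most $\E f_p$.

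At most one $\epsilon_p$ is nonzero. Indeed, suppose that $p>Y$ divides $n+h$. If $h=h'+a'$, then $a'<H<p$, so $B(a',h';p')$ fails for every $p'>p$. Hence $h\notin\mc L_{p'}$. Inserting the factors $2^{-\epsilon_p}$ therefore costs at most $2$.

We remove the primes $p>Y$ in decreasing order by these bounds, and then apply (a). For $p\nmid a$ we have $\E(\kappa_pf_p)\le(1+O(p^{-3/2}))\E f_p$. For the $O(L)$ primes $p\mid a$ we have $\kappa_p\le1+L^{-2}$. The product of all the losses is bounded.
\end{proof}

\begin{lemma}\label{lem:survive}
Let $a\in\mc A$, $1\le h\le H$, $t_a\le t\le z$ and $B=B(a,h;t)$. Then
\begin{equation}\label{eq:survive}
\mu(B)\ll\frac1{\varphi(a)\log t}\cdot\frac{\iota(t)^2}{\iota(t_a)^2}.
\end{equation}
Let $p<t$ and $u=\max(p,t_a)$. Let $n$ have law $\mu$, and form $n'$ by replacing $n_p$ with an independent uniform residue. The probability that exactly one of $n,n'$ lies in $B$ is
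\begin{equation}\label{eq:flip}
\ll\frac1{\varphi(a)\log t}\cdot\frac{\iota(u)^2}{\iota(t_a)^2}\Big(\frac1p+\one_{p\mid a}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:dom}(b) gives $\mu(B(a,h;t_a))\ll1/(\varphi(a)\log t_a)$. If $t_a<\ell<t$ and $B(a,h;\ell)$ holds, then $h+a\in\mc L_\ell$. So the condition at $\ell$ holds with conditional probability at most $1-(1+\alpha_\ell-\ell^{-1/2})/\ell$. By Mertens' theorem and partial summation,
$$\sum_{t_a<\ell<t}\frac{\alpha_\ell}\ell=2\log\frac{\iota(t_a)}{\iota(t)}+O(1),$$
and \eqref{eq:survive} follows.

Suppose that $p\mid a$, so that $u=t_a$. Lemma \ref{lem:dom}(b) shows that each of $n,n'$ lies in $B$ with probability $O(1/(\varphi(a)\log t))$; for $n'$ we replace the factor at $p$ by its mean.

Suppose that $p\nmid a$. The probability that $n\in B$ and $n'\notin B$ is $\mu(B)/p$, which is acceptable since $\iota(t)\le\iota(u)$. If $n'\in B$ and $n\notin B$, then $p\mid n+h+a$, and $n$ satisfies the conditions of $B$ at all other primes. When $p\le t_a$, we apply Lemma \ref{lem:dom}(b) with $p$ exceptional. When $p>t_a$, the probability is at most
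$$\mu(B(a,h;p))\cdot\frac2p\prod_{p<\ell<t}\Big(1-\frac{1-\ell^{-1/2}}\ell\Big),$$
and we apply \eqref{eq:survive}. Both cases give \eqref{eq:flip}.
\end{proof}

\subsection{The energy}
\begin{proposition}\label{prop:energy}
We have $\mc E\ll HSL_3\le L/L_3^2$.
\end{proposition}

\begin{proof}
Fix $\sqrt L<p\le z$. Let $n'$ be formed from $n$ by resampling $n_p$ uniformly, and let a dash denote evaluation at $n'$. Write $\Psi=\Psi_-\Psi_+$, where
$$\Psi_+^2=\prod_{\max(p,Y)<\ell\le z}K_\ell.$$
For any values of the coordinates up to $\max(p,Y)$, this is a probability density in the later ones. Since $\Psi-\Psi'=(\Psi_--\Psi_-')\Psi_+'+\Psi_-(\Psi_+-\Psi_+')$, we have
$$\E|\Psi-\E_p\Psi|^2=\tfrac12\E(\Psi-\Psi')^2\le T_p^-+T_p^+,$$
where
$$T_p^-=\E(\Psi_--\Psi_-')^2,\qquad T_p^+=\E\Psi_-^2(\Psi_+-\Psi_+')^2.$$
The first term measures the bias at $p$, and the second measures the effect of $n_p$ on later choices. Below, $\sum_a$ runs over $a\in\mc A$ with $a^3\le z$.

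Let $p\le Y$. Then $T_p^-=0$ unless $L^4<p\le y$. In that range, $n\in\mc G$ and $n'\notin\mc G$ imply that $\omega_1(n+h)\ge k$ and $p\mid n'+h$ for some $h$. By Lemma \ref{lem:dom}(a), the bound \eqref{eq:chernoff} holds for $\mu$ up to a constant factor. Therefore
$$T_p^-\le\frac2p\sum_{h\le H}\mu(\omega_1(n+h)\ge k)\ll\frac{H\Lambda^{-1.08}}p,$$
and $\sum_{p\le Y}T_p^-\log p\ll H\Lambda^{-1.08}\log y\le H$.

Let $p>Y$. Given the earlier coordinates, $K_p$ is at least $1/2$, and its variance for uniform $n_p$ is at most $\alpha_p^2|\mc L_p|/p$. Hence $T_p^-\ll\alpha_p^2\,\E_\mu|\mc L_p|/p$. By \eqref{eq:survive},
$$\sum_{Y<p\le z}T_p^-\log p\ll H\sum_a\frac1{\varphi(a)\iota(t_a)^2}\sum_{t_a<p\le z}\frac1p\ll H\sum_a\frac1{\varphi(a)\iota(t_a)}.$$

For $T_p^+$ we use the standard inequalities for positive probability densities
$$\E(\sqrt f-\sqrt g)^2\le\E f\log(f/g)\le\E\big((f-g)^2/g\big).$$
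Apply the first to $\Psi_+^2$ and $(\Psi_+')^2$, and then the second to $K_\ell$ and $K_\ell'$, given the coordinates below $\ell$. With $n$ now having law $\mu$, we get
$$T_p^+\le\sum_{\max(p,Y)<\ell\le z}\E_\mu\log\frac{K_\ell}{K_\ell'}\le2\sum_{\max(p,Y)<\ell\le z}\frac{\alpha_\ell^2}\ell\,\E_\mu|\mc L_\ell\mathbin\triangle\mc L_\ell'|.$$
The last expectation is at most the sum of the probabilities \eqref{eq:flip}, with $t=\ell$, over $h\le H$ and over $a$ with $t_a<\ell$. Also
$$\sum_{u<\ell\le z}\frac{\alpha_\ell^2}{\ell\log\ell}\ll\frac1{\iota(u)^2\log u},$$
because $\iota(u)\le(i+2)\iota(\ell)$ when $e^i<\log\ell/\log u\le e^{i+1}$. It follows that
$$\sum_pT_p^+\log p\ll H\sum_a\frac1{\varphi(a)\iota(t_a)^2}\sum_{p\le z}\frac{\log p}{\log\max(p,t_a)}\Big(\frac1p+\one_{p\mid a}\Big).$$
In the inner sum, the primes $p\le t_a$ contribute $O(1)$ and the others $O(\iota(t_a))$. Combining our three estimates with \eqref{eq:cof} completes the proof.
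\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Take $\rho=\Phi^2$ on $\mc I$. This function is simple, so $\rho\le X^{o(1)}$. Proposition \ref{prop:energy} gives $\mc E=o(\log R)$, so \eqref{eq:mass} and \eqref{eq:simple} give $\sum_n\rho(n)=(\frac12+o(1))X$. For a function $G$ on $\Omega$ and any $d\ge1$, we have
\begin{equation}\label{eq:reduce}
\E\big(G\one_{d\mid n+h}\big)=\frac{(d,P)}d\,\E\big(G\one_{(d,P)\mid n+h}\big).
\end{equation}
Part (i) follows from this, \eqref{eq:simple} and \eqref{eq:c1}.

For (iii), let $d$ run over the $X^{o(1)}$ products of $k+3$ distinct primes in $(L^4,y]$, and put $F_d=\one_{d\mid n+h}$. Then $F_d=0$ on $\mc G$, and
$$F_d[\eta]\le\prod_{p\mid d}\Big(2\cdot\one_{p\mid n+h}+\frac{3\eta_p}p\Big).$$
On $\mc G$, each nonzero term in the expansion of this product has at least three factors $3\eta_p/p$. Since $\sum_{p\le y}\eta_p/p\ll\log y/D=L^{-1+o(1)}$, we obtain $\sum_dF_d[\eta]\le3^kL^{-3+o(1)}\ll L^{-2}$ on $\mc G$. Moreover $\sum_d12^{\omega(d)}/d\ll\Lambda^{12}$. Part (iii) now follows from \eqref{eq:simple} and \eqref{eq:c2}.

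Next let $a\le X$ be regular, with $z$-smooth part $a_0=(a,P)$. Consider a sieve function
$$F=\one_{a_0\mid n+h}\prod_{p\le z,\ p\nmid a}f_p,$$
where $\E f_p\ge1/2$, and $f_p=1$ unless $p\mid(n+h)(n+h+a)$. As $\eta_p\le1$, Lemma \ref{lem:dom}(b) applies to $F[\eta]$. It gives
\begin{equation}\label{eq:Feta}
\E_\mu F\le\E_\mu F[\eta]\ll\E F\cdot\prod_{p\mid a_0}(1+4\eta_p)\prod_{p\le z}\Big(1+O\Big(\frac{\eta_p}p\Big)\Big)\ll\E F,
\end{equation}
where we used $a_0\le e^D$ and $z\le e^D$. Taking every $f_p=1$ and using \eqref{eq:simple}, \eqref{eq:c2} and \eqref{eq:reduce}, we obtain (ii).

For (iv) and (v) we may assume that $a\le2X^{1-\delta}$, since otherwise $\mc N(a,h)$ is empty. For $p\nmid a$ take $f_p=\one_{p\nmid n+h+a}$, multiplied by $\beta$ when $L^4<p\le y$ and $p\mid n+h$. The classes $-h$ and $-h-a$ are distinct modulo such $p$, so
\begin{equation}\label{eq:EF}
\E F\ll\frac{\Lambda^{\beta-1}}{\varphi(a_0)\log z}.
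\end{equation}
Let $e_i$ be the elementary symmetric functions of the $b_p=1-f_p$, for $p\le z$ with $p\nmid a$. Put $r=2\lceil L_2^2\rceil$ and $G=\sum_{i\le r}(-1)^ie_i$. Then $G$ is simple, because $z^r=X^{o(1)}$, and Bonferroni's inequalities give
$$\prod f_p\le G\le\prod f_p+e_{r+1}.$$
Each $b_p$ is at most the sum of the indicators of two classes modulo $p$. So \eqref{eq:c1} gives
$$\E\big(\Phi^2\one_{a_0\mid n+h}\,e_{r+1}\big)\ll\frac{12^{\omega(a_0)}}{a_0}\cdot\frac{(24L_2)^{r+1}}{(r+1)!}\ll\frac{\xi\,12^{\omega(a)}}{a_0}.$$

For the primes above $z$ we use Selberg's sieve. Let $\nu(m)=(\sum_{d\mid m}\lambda_d)^2$, where the $\lambda_d$ are Selberg's weights, supported on the $d\le X^{\delta/4}$ coprime to $aP$. Then $\lambda_1=1$, $|\lambda_d|\le1$, and
$$\E\nu=\Big(\sum_{\substack{d\le X^{\delta/4}\text{ squarefree}\\(d,aP)=1}}\frac1{\varphi(d)}\Big)^{-1}\ll\frac{aP}{\varphi(aP)L}\ll\frac{\log z}L.$$
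If $n\in\mc N(a,h)$, then $n+h+a$ is $a$ times a prime exceeding $X^\delta$. Thus $\nu(n+h+a)=1$ and $\prod f_p=\beta^{\omega_1(n+h)-\omega_1(a)}$, and so
$$\sum_{n\in\mc N(a,h)}\rho(n)\beta^{\omega_1(n+h)}\le\beta^{\omega_1(a)}\sum_{n\in\mc I,\ a\mid n+h}\Phi(n)^2G(n)\,\nu(n+h+a).$$
We expand $\nu$ and apply \eqref{eq:simple} to the simple function $\Phi^2G$. The total error is $X^{\delta/2+o(1)}\ll\Delta(a)$. In the main term $\E\nu$ factors out, because the period of $\nu$ is coprime to $aP$. Using \eqref{eq:reduce} and the bound for $e_{r+1}$, we arrive at
$$\sum_{n\in\mc N(a,h)}\rho(n)\beta^{\omega_1(n+h)}\ll\beta^{\omega_1(a)}\,\frac{X\log z}L\cdot\frac{a_0}a\,\E\Phi^2F+\Delta(a).$$

Part (iv) follows on inserting \eqref{eq:c2}, \eqref{eq:Feta} and \eqref{eq:EF}, since $a\varphi(a_0)/a_0\ge\varphi(a)$. In (v) we have $\beta=1$, $a=a_0$ and $F\le\one_{B(a,h;z)}$. Here we bound $\E_\mu F$ by \eqref{eq:survive} instead, so that \eqref{eq:c2} gives
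$$\E\Phi^2F\ll\frac{\iota(t_a)^{-2}+L_2^{-2}}{\varphi(a)\log z}+\frac{\xi\,12^{\omega(a)}}a.$$
As $\iota(t_a)\ll L_2$, this proves (v). \qed

\end{document}
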